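\documentclass[reqno]{amsproc}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lam}{\lambda}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse uniqueness for weighted Dirac operators]{A short proof of inverse uniqueness for one-dimensional weighted Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eckhardt, Kostenko and Teschl proved that, under a bounded type condition, the spectral measure of a singular weighted Dirac operator determines the operator up to a Liouville transformation. We give a short proof of their theorem under the same hypotheses. It uses neither the subspace ordering theorem nor any other result about de Branges spaces. Instead, we combine the exponential decay of the resolvent, which is forced by the positivity of the weight, with textbook facts about functions of bounded type.
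\end{abstract}

\maketitle

\section{Introduction}

A weighted Dirac operator can have a scalar spectral measure even when both of its endpoints are singular, the radial Dirac operator being the standard example \cite{bekt}. Eckhardt, Kostenko and Teschl \cite[Theorem~4.1]{ekt} showed that two such operators with the same spectral measure are related by a Liouville transformation, provided that a certain quotient of entire functions is of bounded type. Following earlier work on Sturm--Liouville operators \cite{je,egnt}, they identify the transforms of functions supported to the left of a point with a de Branges space, compare the spaces of the two operators by the subspace ordering theorem \cite[Theorem~35]{dB}, and obtain the transformation from \cite[Theorem~I]{dB60}. This is the only proof in full generality that we know of. Its difficulty lies in the ordering theorem, which depends on a delicate lemma about the minimum of two entire functions of minimal type (see \cite[Appendix~III]{ro} and \cite{ku}).

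The purpose of this note is to show that none of this theory is needed. A matrix element of the resolvent between two functions with separated supports is a product $F\psi$, where $F$ depends only on the function on the left and $\psi$ only on the one on the right. Since the weight is positive definite, a one-line differential inequality shows that $F\psi$ decays exponentially along the imaginary axis. The same is true of the corresponding product $\tilde F\tilde\psi$ for the second operator. Because
\[
 (\tilde F\psi)(F\tilde\psi)=(F\psi)(\tilde F\tilde\psi),
\]
one of the two mixed products has to decay exponentially too, and a Liouville-type argument converts this into an inclusion between spaces of transforms. This regrouping replaces the lemma just mentioned. The rest is linear algebra.

Several ingredients come from earlier work. The auxiliary entire function in Lemma~\ref{lemPW}, and the use of Krein's theorem on it, are adapted from the elementary part of de Branges' proof of the ordering theorem. The differential inequality is the easy half of the Krein--de Branges formula for the exponential type (see \cite[Section~6]{ro}), and the resulting resolvent bound is of Combes--Thomas type \cite{ct}. Deriving inverse uniqueness from a Paley--Wiener theorem is the method of Bennewitz \cite{be}; see also \cite{bbw}. The comparison of reproducing kernels and the formula for the gauge matrix in the last part of the proof follow \cite{ekt}. For unweighted operators with solutions of finite order, a different approach, based on high energy asymptotics, can be found in \cite{bekt}.

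\section{Weighted Dirac operators and their spectral measures}

On an interval $(a,b)$ with $-\infty\le a<b\le\infty$ we study
\begin{equation}
 \tau f=R^{-1}(Jf'+Qf),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

\begin{hypothesis}\label{hyp1}
The functions $Q$, $R:(a,b)\to\R^{2\times2}$ are locally integrable. Almost everywhere, both matrices are symmetric and $R$ is positive definite.
\end{hypothesis}

We write $\top$ for transposition without conjugation and $W(u,v)=u_1v_2-u_2v_1$ for $u$, $v\in\C^2$. The space $L^2((a,b);R(x)dx)$ has the inner product $\spr{f}{g}=\int_a^b\bar f^{\,\top}Rg\,dx$, and $S$ denotes a self-adjoint realization of $\tau$ in this space with separated boundary conditions. A solution of $(\tau-z)u=0$ \emph{lies in the domain of $S$ near an endpoint} if it is square integrable there with respect to $R$ and satisfies the boundary condition there, if there is one.

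\begin{hypothesis}\label{hyp2}
For every $z\in\C$ there is a nontrivial solution $\Phi(z,\cdot\,)$ of $(\tau-z)u=0$ lying in the domain of $S$ near $a$, such that both components of $\Phi(\,\cdot\,,x)$ are real entire for each $x\in(a,b)$.
\end{hypothesis}

These are the assumptions of \cite{ekt}. We need three standard facts from the direct theory (see \cite{wdl} and \cite[Section~2]{bekt}). The first is the Lagrange identity
\begin{equation}\label{lagrange}
 W(\Phi(\zeta,x),\Phi(z,x))=(\zeta-z)K(\zeta,z,x),\quad \zeta,\,z\in\C,
\end{equation}
where
\begin{equation}
 K(\zeta,z,x)=\int_a^x\Phi(\zeta,s)^\top R(s)\Phi(z,s)\,ds.
\end{equation}
If $N(z,x)=K(\bar z,z,x)^{1/2}>0$ denotes the norm of $\Phi(z,\cdot\,)$ on $(a,x)$, then the case $\zeta=\bar z$ reads
\begin{equation}\label{herglotz}
 \im\big(\Phi_1(z,x)\overline{\Phi_2(z,x)}\,\big)=\im(z)\,N(z,x)^2.
\end{equation}

The second fact is Green's formula. For nonreal $z$, let $\Psi(z,\cdot\,)$ be the solution in the domain of $S$ near $b$ with $W(\Psi,\Phi)=1$. Then
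\begin{equation}\label{green}
 (S-z)^{-1}g(x)=\Psi(z,x)\int_a^x\Phi(z,s)^\top R(s)g(s)\,ds+\Phi(z,x)\int_x^b\Psi(z,s)^\top R(s)g(s)\,ds.
\end{equation}

The third is the defining property of the spectral measure $\rho$ associated with $\Phi$. The map $f\mapsto\hat f$, given for $f$ vanishing near $b$ by
\begin{equation}\label{trans}
 \hat f(z)=\int_a^b f(x)^\top R(x)\Phi(z,x)\,dx,\quad z\in\C,
\end{equation}
extends to a unitary operator $\cF$ from $L^2((a,b);R(x)dx)$ onto $L^2(\R;d\rho)$ which takes $S$ to multiplication by the independent variable. Note that $\cF$ commutes with complex conjugation. Moreover, the functions \eqref{trans} are entire. Indeed, the left-hand side of \eqref{herglotz} is smooth in $z$ and vanishes on $\R$, so $N(\,\cdot\,,x)$ is bounded on bounded subsets of $\C\setminus\R$. Hence the integrals \eqref{trans} over $(\alpha,b)$, which are entire, converge locally uniformly as $\alpha\to a$.

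Finally, we recall some function theory. A meromorphic function on the upper half-plane $\C^+$ is of \emph{bounded type} if it is a quotient of two bounded analytic functions. These functions form a field. By the Cayley transform, this field contains all analytic functions with nonnegative imaginary part, and therefore all Cauchy transforms of finite real measures on $\R$. The \emph{mean type} of an analytic function $h$ of bounded type is
\begin{equation}
 \mt(h)=\limsup_{y\to\infty}\frac{\ln|h(\I y)|}{y}\in[-\infty,\infty).
\end{equation}
We use the following two classical results.
\begin{enumerate}
\item[(A)] \emph{If $h_1$, $h_2$ are analytic and of bounded type in $\C^+$, then $\mt(h_1h_2)=\mt(h_1)+\mt(h_2)$.} This is a consequence of Nevanlinna's factorization; see \cite[Theorems~9 and~10]{dB} or \cite[Chapter~6]{rr}.
\item[(B)] \emph{A real entire function $h$ which is of bounded type in $\C^+$ and satisfies $h(\I y)\to0$ as $y\to\infty$ vanishes identically.} Indeed, by Krein's theorem (\cite{kr}, \cite[Theorems~6.17 and~6.18]{rr}), a nonzero real entire function of bounded type in $\C^+$ has exponential type $\mt(h)$, which here cannot be positive. Being bounded on the imaginary axis, $h$ is then constant by the Phragm\'en--Lindel\"of principle.
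\end{enumerate}

\section{Dirac operators and a Paley--Wiener lemma}

For $x\in(a,b)$, let $B(x)$ be the set of entire functions $\hat f$, where $f\in L^2((a,b);R(x)dx)$ is real-valued and vanishes on $(x,b)$. With the norm of $L^2(\R;d\rho)$, this is a real Hilbert space of real entire functions. Since $\cF$ is unitary, the spaces increase with $x$, their union is dense in the real space $L^2(\R;d\rho)$ while no single one is, and
\begin{equation}\label{cont}
 B(x)=\bigcap_{s>x}B(s).
\end{equation}
For real $\zeta$, the function $K(\zeta,\cdot\,,x)$ is the transform of $\Phi(\zeta,\cdot\,)$ cut off at $x$. Hence it belongs to $B(x)$ and represents evaluation at $\zeta$:
\begin{equation}\label{repro}
 F(\zeta)=\int_\R K(\zeta,\lam,x)F(\lam)\,d\rho(\lam),\quad F\in B(x).
\end{equation}
The functions in $B(x)$ have no common zero $z\in\C$, as one sees by taking for $f$ the real and imaginary parts of $\Phi(z,\cdot\,)$ cut off at $x$.

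Next, let $G(x)$ be the set of real-valued $g\in L^2((a,b);R(x)dx)$ with compact support in $(x,b)$, and put
\begin{equation}
 \psi_g(z)=\int_a^b\Psi(z,s)^\top R(s)g(s)\,ds,\quad z\in\C\setminus\R.
\end{equation}
Because $\Psi(\I,\cdot\,)$ is nontrivial, there is a $g\in G(x)$ with $\psi_g(\I)\ne0$.

\begin{lemma}\label{lemDecay}
Let $F\in B(x)$ and $g\in G(x)$. Then
\begin{equation}\label{cauchy}
 F(z)\psi_g(z)=\int_\R\frac{F(\lam)\hat g(\lam)}{\lam-z}\,d\rho(\lam),\quad z\in\C\setminus\R.
\end{equation}
In particular, $\psi_g$ is analytic and $F\psi_g$ is of bounded type in $\C^+$. Moreover, $\mt(F\psi_g)<0$.
\end{lemma}

\begin{proof}
Write $F=\hat f$ and choose $x'\in(x,b)$ such that $g$ vanishes on $(a,x')$. By \eqref{green},
\begin{equation}\label{res}
 (S-z)^{-1}g=\psi_g(z)\Phi(z,\cdot\,)\quad\text{on }(a,x').
\end{equation}
Thus both sides of \eqref{cauchy} equal $\spr{f}{(S-z)^{-1}g}$. Since the functions in $B(x)$ have no common zero, it follows that $\psi_g$ is analytic.

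Now let $y>0$ and write $\Phi(\I y,s)=p(s)+\I q(s)$ with real vectors $p$, $q$. Then $|W(p,q)|=yN(\I y,s)^2$ by \eqref{herglotz}, and so
\begin{equation}\label{key}
 \partial_sN^2=|R^{1/2}p|^2+|R^{1/2}q|^2\ge2\,|W(R^{1/2}p,R^{1/2}q)|=2y\sqrt{\det R}\,N^2.
\end{equation}
Hence $N(\I y,x')\ge\E^{\delta y}N(\I y,x)$ with $\delta=\int_x^{x'}\sqrt{\det R(s)}\,ds>0$. We also have $|F(\I y)|\le\|f\|N(\I y,x)$ by the Cauchy--Schwarz inequality and $|\psi_g(\I y)|N(\I y,x')\le\|g\|/y$ by \eqref{res}. Together these give
\[
 |F(\I y)\psi_g(\I y)|\le\|f\|\,\|g\|\,\frac{\E^{-\delta y}}{y}.\qedhere
\]
\end{proof}

The hypothesis of the uniqueness theorem is expressed in terms of the entire functions
\begin{equation}
 E(z,c)=\Phi_1(z,c)-\I\Phi_2(z,c),\quad c\in(a,b).
\end{equation}
They have no real zeros, and they enter the proof only through the next lemma, for which the sign in front of $\I$ is immaterial.

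\begin{lemma}\label{lemBT}
For all $x$, $c\in(a,b)$ and $F\in B(x)$, the quotient $F/E(\,\cdot\,,c)$ is of bounded type in $\C^+$.
\end{lemma}

\begin{proof}
We may assume that $x\ge c$, so that $F_0=K(0,\cdot\,,c)$ is a nonzero element of $B(x)$. By \eqref{herglotz}, $\Phi_1(\,\cdot\,,c)/\Phi_2(\,\cdot\,,c)$ maps $\C^+$ into itself and is thus of bounded type. Both $E(z,c)$ and, by \eqref{lagrange}, $zF_0(z)$ are linear combinations of $\Phi_1(z,c)$ and $\Phi_2(z,c)$. Therefore $F_0/E(\,\cdot\,,c)$ is of bounded type. So is $F/F_0=(F\psi_g)/(F_0\psi_g)$ by Lemma~\ref{lemDecay}, where $g\in G(x)$ is chosen with $\psi_g(\I)\neq0$.
\end{proof}

The decay found in Lemma~\ref{lemDecay} in fact characterizes $B(x)$.

\begin{lemma}\label{lemPW}
Let $A\in L^2(\R;d\rho)$ be a real entire function. Suppose that for every $g\in G(x)$ the product $A\psi_g$ is of bounded type in $\C^+$ with $\mt(A\psi_g)<0$. Then $A\in B(x)$.
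\end{lemma}

\begin{proof}
Fix $g\in G(x)$ and set
\[
 h(z)=\int_\R\frac{A(\lam)\hat g(\lam)}{\lam-z}\,d\rho(\lam)-A(z)\psi_g(z),\quad z\in\C\setminus\R.
\]
For every $F\in B(x)$, equation \eqref{cauchy} yields
\[
 F(z)h(z)=\int_\R\frac{A(\lam)F(z)-A(z)F(\lam)}{\lam-z}\,\hat g(\lam)\,d\rho(\lam).
\]
The fraction is entire in $z$, and for $|z|\le r$ it is bounded by $C_r(|A(\lam)|+|F(\lam)|)$. (If $|\lam|<r+1$, apply the maximum principle on the circle $|z|=r+2$.) So the right-hand side is real entire. As the functions $F$ have no common zero, $h$ extends to a real entire function. It is of bounded type in $\C^+$ and $h(\I y)\to0$ as $y\to\infty$, whence $h=0$ by (B). That is,
\begin{equation}\label{cauchyA}
 A(z)\psi_g(z)=\int_\R\frac{A(\lam)\hat g(\lam)}{\lam-z}\,d\rho(\lam),\quad z\in\C\setminus\R.
\end{equation}
Put $z=\I y$, multiply by $-\I y$ and let $y\to\infty$. The left-hand side decays exponentially, so $\int_\R A\hat g\,d\rho=0$ by dominated convergence.

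Thus the real-valued function $f=\cF^{-1}A$ is orthogonal to $G(x)$, which means that it vanishes on $(x,b)$. Consequently $\hat f\in B(x)$ and $\hat f=A$ almost everywhere with respect to $\rho$. Comparing \eqref{cauchy} with \eqref{cauchyA}, we get $\hat f\psi_g=A\psi_g$ on $\C^+$ for all $g\in G(x)$. Choosing $g$ with $\psi_g(\I)\ne0$ shows that $A=\hat f$ as entire functions.
\end{proof}

\section{The inverse uniqueness theorem}

Consider now two operators $S$ and $\tilde S$, on intervals $(a,b)$ and $(\tilde a,\tilde b)$, each satisfying Hypotheses~\ref{hyp1} and~\ref{hyp2}. A tilde marks everything that belongs to $\tilde S$.

\begin{theorem}[{\cite[Theorem~4.1]{ekt}}]\label{thm}
Assume that $\rho=\tilde\rho$ and that $E(\,\cdot\,,c)/\tilde E(\,\cdot\,,\tilde c)$ is of bounded type in $\C^+$ for some $c\in(a,b)$, $\tilde c\in(\tilde a,\tilde b)$. Then there are an increasing bijection $\eta:(a,b)\to(\tilde a,\tilde b)$ and a function $\Gamma:(a,b)\to\R^{2\times2}$ with $\det\Gamma=1$, both locally absolutely continuous, such that almost everywhere
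\begin{equation}\label{rel}
 \eta'\,\tilde R\circ\eta=\Gamma^\top R\,\Gamma,\qquad \eta'\,\tilde Q\circ\eta=\Gamma^\top Q\,\Gamma+\Gamma^\top J\,\Gamma'.
\end{equation}
Furthermore, $U\tilde f=\Gamma\,(\tilde f\circ\eta)$ defines a unitary operator from $L^2((\tilde a,\tilde b);\tilde R(x)dx)$ onto $L^2((a,b);R(x)dx)$, and $S=U\tilde SU^{-1}$.
\end{theorem}

\begin{proof}
Note that the assumptions are symmetric in $S$ and $\tilde S$.

\smallskip
\emph{Step 1. For all $x$ and $\tilde x$, one of the spaces $B(x)$, $\tilde B(\tilde x)$ contains the other.}
Otherwise, pick $F\in B(x)\setminus\tilde B(\tilde x)$ and $\tilde F\in\tilde B(\tilde x)\setminus B(x)$. By Lemma~\ref{lemBT} and the assumption, $\tilde F/F$ and $F/\tilde F$ are of bounded type. By Lemma~\ref{lemDecay}, so are $\tilde F\psi_g=(\tilde F/F)F\psi_g$ and $F\tilde\psi_{\tilde g}=(F/\tilde F)\tilde F\tilde\psi_{\tilde g}$ for all $g\in G(x)$ and $\tilde g\in\tilde G(\tilde x)$. Both $F$ and $\tilde F$ lie in $L^2(\R;d\rho)=L^2(\R;d\tilde\rho)$, so Lemma~\ref{lemPW} provides $g$ and $\tilde g$ for which neither product has negative mean type. But then (A) and Lemma~\ref{lemDecay} give the contradiction
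\[
 0\le\mt(\tilde F\psi_g)+\mt(F\tilde\psi_{\tilde g})=\mt(F\psi_g)+\mt(\tilde F\tilde\psi_{\tilde g})<0.
\]

\smallskip
\emph{Step 2. The change of variable.}
The function $n(x)=K(0,0,x)$ is locally absolutely continuous, with $n'>0$ almost everywhere and $n(x)\to0$ as $x\to a$. It therefore maps $(a,b)$ bijectively onto an interval $(0,\ell)$, and its inverse is locally absolutely continuous because the measures $dn$ and $dx$ have the same null sets. By \eqref{repro}, $n(x)$ is the squared norm of evaluation at zero on $B(x)$, so $\tilde B(\tilde x)\subseteq B(x)$ implies $\tilde n(\tilde x)\le n(x)$. Step~1 now shows that
\begin{equation}\label{incl}
 n(x)<\tilde n(\tilde x)\quad\Longrightarrow\quad B(x)\subseteq\tilde B(\tilde x),
\end{equation}
and likewise with the two operators interchanged. If $\ell<\tilde\ell$, then a single space $\tilde B(\tilde x)$ would contain every $B(x)$ and hence be dense, which is impossible. By symmetry, $\ell=\tilde\ell$.

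Thus $\eta=\tilde n^{-1}\circ n$ is an increasing bijection from $(a,b)$ onto $(\tilde a,\tilde b)$. Both $\eta$ and $\eta^{-1}$ are locally absolutely continuous, which justifies the use of the chain rule and the substitution rule below. By \eqref{incl} we have $B(x)\subseteq\tilde B(\tilde s)$ for all $\tilde s>\eta(x)$, so $B(x)\subseteq\tilde B(\eta(x))$ by \eqref{cont}. By symmetry the two spaces are equal. Then \eqref{repro} gives
\begin{equation}\label{kernels}
 K(\zeta,z,x)=\tilde K(\zeta,z,\eta(x)),\quad z\in\C,\ x\in(a,b),
\end{equation}
first for real $\zeta$ and then, by analyticity, for all $\zeta\in\C$.

\smallskip
\emph{Step 3. The gauge matrix.}
Let $Y(x)$ be the matrix with columns $\Phi(\pm\I,x)$, and $Z(x)$ the one with columns $\tilde\Phi(\pm\I,\eta(x))$. By \eqref{lagrange} and \eqref{kernels},
\[
 \det Y(x)=\det Z(x)=2\I\,N(\I,x)^2\ne0.
\]
Hence $\Gamma=YZ^{-1}$ is locally absolutely continuous with $\det\Gamma=1$. It is real, since conjugation swaps the columns of both $Y$ and $Z$. As $\Gamma(x)$ preserves $W$, the same two identities yield
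\[
 W\big(\Phi(\pm\I,x),\Gamma(x)\tilde\Phi(z,\eta(x))\big)=W\big(\tilde\Phi(\pm\I,\eta(x)),\tilde\Phi(z,\eta(x))\big)=W\big(\Phi(\pm\I,x),\Phi(z,x)\big).
\]
The vectors $\Phi(\pm\I,x)$ form a basis of $\C^2$, and therefore
\begin{equation}\label{phi}
 \Phi(z,x)=\Gamma(x)\tilde\Phi(z,\eta(x)),\quad z\in\C,\ x\in(a,b).
\end{equation}

Differentiating \eqref{kernels} with respect to $x$ for $\zeta$, $z\in\{\I,-\I\}$, we obtain $Y^\top RY=\eta'Z^\top(\tilde R\circ\eta)Z$. Since $Y=\Gamma Z$, this is the first relation in \eqref{rel}. Next, with $\Lambda=\operatorname{diag}(\I,-\I)$, the differential equations for $Y$ and $Z$ are
\[
 JY'+QY=RY\Lambda,\qquad JZ'+\eta'(\tilde Q\circ\eta)Z=\eta'(\tilde R\circ\eta)Z\Lambda.
\]
Insert $Y=\Gamma Z$ in the first one, multiply it by $\Gamma^\top$ from the left and subtract the second one. Because of $\Gamma^\top J\,\Gamma=J$ and the relation just proved, what remains is
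\[
 \big(\Gamma^\top J\,\Gamma'+\Gamma^\top Q\,\Gamma-\eta'\,\tilde Q\circ\eta\big)Z=0,
\]
and this is the second relation in \eqref{rel}.

Finally, the first relation in \eqref{rel} and the substitution $\tilde x=\eta(x)$ show that $U$ is unitary, with inverse $f\mapsto(\Gamma^{-1}f)\circ\eta^{-1}$. Together with \eqref{phi}, they also show that $\cF U\tilde f=\tilde\cF\tilde f$ whenever $\tilde f$ vanishes near $\tilde b$. Hence $U=\cF^{-1}\tilde\cF$, and so $S=U\tilde SU^{-1}$.
\end{proof}

The results in \cite[Sections~4 and~5]{ekt} on radial Dirac operators, on canonical systems and on two spectra are deduced there from Theorem~\ref{thm} and the identity \eqref{phi}. They are therefore independent of the ordering theorem as well.

\begin{remark}
Positive definiteness of $R$, which is part of the hypotheses of \cite[Theorem~4.1]{ekt}, is essential when \eqref{key} is used to obtain $\delta>0$. Our argument does not cover the extension to degenerate weights indicated in \cite[Remark~2.2]{ekt}, and it does not prove the ordering theorem for general de Branges spaces.
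\end{remark}

\end{document}
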